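\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ow}{\overline{\omega}}
\newcommand{\ou}{\overline{u}}

\begin{document}
\title{A short proof of stability in the exponent\\ for the generalized surface quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the generalized surface quasi-geostrophic (SQG) equation in the plane, with velocity $u=\nabla^\perp(-\Delta)^{-1+\alpha}\omega$ and $0\le\alpha\le\frac12$. Yu, Zheng and Jiu proved that if a smooth solution exists on $[0,T]$ for one exponent $\alpha_0$, then the solutions with the same data and nearby exponents exist on $[0,T]$ and converge to it as $\alpha\to\alpha_0$. We give one short proof that covers all of their cases, including the Euler and SQG endpoints. It improves their rates to $O(|\alpha-\alpha_0|)$ and removes their extra hypotheses at the SQG endpoint. The difference of the two solutions is measured in $H^s\cap\dot H^{-1}$, and the velocity in a norm for which every required bound on the velocity operator can be read off from its symbol.
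\end{abstract}

\section{Introduction and Main Results}

We study the Cauchy problem
\begin{equation}\label{SQG}\tag{SQG}
\left\{
\begin{aligned}
&\omega_t+u\cdot\nabla\omega=0,\qquad (x,t)\in\R^2\times\R^+,\\
&u=K_\alpha\omega:=\nabla^\perp(-\Delta)^{-1+\alpha}\omega,\\
&\omega(x,0)=\omega_0,
\end{aligned}
\right.
\end{equation}
for a real scalar $\omega$ and $0\le\alpha\le\frac12$. The family joins the Euler equation in vorticity form ($\alpha=0$), whose smooth solutions are global \cite{BCD,MB}, to the SQG equation ($\alpha=\frac12$), studied in \cite{CMT} as a model of singularity formation. For small $\alpha>0$, patch solutions in a half plane can blow up \cite{KRYZ}. It is therefore natural to ask how smooth solutions and their lifespans depend on $\alpha$.

Write $\omega^\alpha,u^\alpha$ for the solution with exponent $\alpha$, and let $s>2$ and $\varepsilon=|\alpha-\alpha_0|$. Yu, Zheng and Jiu \cite{YZJ} proved that if $\omega^{\alpha_0}$ exists on $[0,T]$, then so does $\omega^\alpha$ when $0<\alpha<\frac12$ and $\varepsilon$ is small. Their result consists of four theorems:
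\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
in \cite{YZJ} & exponent & data & rate for $\|\omega^\alpha-\omega^{\alpha_0}\|_{H^s}$\\ \hline
Theorem 1.1 & $0<\alpha_0<\frac12$ & $H^{s+1}$ & $\varepsilon^{1-2\alpha}+\varepsilon^{1-2\alpha_0}+\varepsilon|\log\varepsilon|$\\
Theorem 1.2 & $\alpha_0=0$ & $H^{s+1}\cap L^a$, $1\le a<2$ & $\varepsilon^{1-2\alpha}+\varepsilon(1+|\log\varepsilon|)$\\
Theorem 1.3 & $\alpha_0=\frac12$ & $H^{s+1}\cap L^1$ & $\varepsilon+\varepsilon\log^2\varepsilon$\\
Theorem 1.4 & $\alpha_0=\frac12$ & $H^{s+2}$ & $\varepsilon+\varepsilon\log^2\varepsilon$
\end{tabular}
\end{center}
The threshold for $\varepsilon$ and the constant in the rate depend on the solution only through $T$ and the time integral of the norm of $\omega^{\alpha_0}$ in the listed space. The proofs split the kernel of $K_\alpha$ in physical space and use the Hardy--Littlewood--Sobolev inequality. Near $\alpha=\frac12$ they need in addition either a uniform estimate for a truncated singular integral or paraproduct estimates in Besov spaces. The singular integral estimate was developed further in \cite{YJ,JLY}. Kumar \cite{Ku} recently adapted the scheme to the range $\frac12<\alpha<1$, which we do not consider.

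From \cite{YZJ}, which follows Constantin's work on the inviscid limit \cite{Co}, we keep the overall plan. One estimates $\ow=\omega^\alpha-\omega^{\alpha_0}$ by the energy method and splits $\ou=u^\alpha-u^{\alpha_0}$ as
\begin{equation}\label{split}
\ou=K_\alpha\ow+(K_\alpha-K_{\alpha_0})\omega^{\alpha_0}.
\end{equation}
The simplification comes from two choices of norm.
\begin{itemize}
\item We measure a velocity $v$ by the $L^1$ norm of $\widehat v$ at low frequencies and by a Sobolev norm at high frequencies. This is enough for the energy method. It also reduces the second term of \eqref{split} to differentiating $|\xi|^{2\alpha-1}$ in $\alpha$.
\item We measure $\ow$ in $H^s\cap\dot H^{-1}$. The equation is in divergence form and $\ow(0)=0$, so $\ow$ lies in $\dot H^{-1}$ even when the two solutions do not. Since $|\xi|^{2\alpha-1}\le\max\{1,|\xi|^{-1}\}$, this norm controls the first term of \eqref{split} uniformly for $0\le\alpha\le\frac12$.
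\end{itemize}
With these choices the endpoints need no separate treatment. Both ideas have precedents. For the Euler equation, an $\dot H^{-1}$ estimate for a difference of vorticities is the classical energy estimate for the difference of velocities \cite{Yu}. Expansion of the symbol in the exponent is used by Chae, Jeong, Na and Oh \cite{CJNO}, following Ohkitani, for a related family in the limit corresponding to $\alpha\to1$.

Our main result is the following. The norm of an intersection of spaces is the sum of the norms.

\begin{theorem}\label{main}
Let $s>2$ and $0\le\alpha_0\le\frac12$. Put $a=2$ if $\alpha_0>0$, and let $1\le a<2$ if $\alpha_0=0$. There is a constant $C_*=C_*(s,\alpha_0,a)$ with the following property. Let $\omega^{\alpha_0}\in C([0,T];H^{s+1}\cap L^a)$ solve \eqref{SQG} with exponent $\alpha_0$ and data $\omega_0$, and suppose that
\[
\int_0^T\|\omega^{\alpha_0}(t)\|_{H^{s+1}\cap L^a}\ud t\le M.
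\]
Set $\delta=e^{-C_*(1+M)}$. If $0<\alpha\le\frac12$ and $|\alpha-\alpha_0|\le\delta$, then \eqref{SQG} with exponent $\alpha$ and data $\omega_0$ has a unique solution $\omega^\alpha\in C([0,T];H^{s+1})$, and
\begin{equation}\label{rate}
\sup_{0\le t\le T}\|\omega^\alpha(t)-\omega^{\alpha_0}(t)\|_{H^s\cap\dot H^{-1}}\le\frac{|\alpha-\alpha_0|}{\delta T}.
\end{equation}
If moreover $\omega_0\in H^r$ for some $r>s+1$, then $\omega^\alpha\in C([0,T];H^r)$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains all four theorems in the table, with the same dependence of the constants. Indeed, every rate listed there is at least $\varepsilon$, and $H^{s+1}\cap L^2=H^{s+1}$. In particular, neither $\omega_0\in L^1$ nor $\omega_0\in H^{s+2}$ is needed at $\alpha_0=\frac12$.
\end{remark}

We also recover the consequence for lifespans drawn in \cite{YZJ}, with a limit in place of an upper limit.

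\begin{corollary}\label{cor}
Let $\omega_0\in H^{s+1}\cap L^a$ with $s>2$ and $1\le a<2$, and let $T_\alpha$ be the maximal existence time of $\omega^\alpha$ in $H^{s+1}$. Then $T_\alpha\to\infty$ as $\alpha\to0+$.
\end{corollary}

Section \ref{pre} contains the standard energy estimates in the form we need. Section \ref{vel} gives the bounds on $K_\alpha$, and Section \ref{proof} proves the main results. The local existence theory, which \cite{YZJ} takes as known, is proved in Appendix \ref{app} for completeness. The proof of Theorem \ref{main} uses no result of \cite{YZJ}, and no harmonic analysis beyond Plancherel's theorem and the inequalities of Young and Hausdorff--Young.

\section{Preliminaries}\label{pre}

Fix $s>2$ and write $\jp\xi=(1+|\xi|^2)^{1/2}$. We use the unitary Fourier transform and the norms
\[
\|f\|_{H^r}=\|\jp\xi^r\widehat f\|_{L^2},\qquad
\|f\|_{\dot H^{-1}}=\||\xi|^{-1}\widehat f\|_{L^2}.
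\]
For $r\ge0$, let $V^r$ be the space of vector fields $v$ with
\[
\|v\|_{V^r}:=\|\widehat v\|_{L^1(|\xi|\le1)}+\|\jp\xi^r\widehat v\|_{L^2(|\xi|>1)}<\infty.
\]
Since $\jp\xi^{1-s}\in L^2(\R^2)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{emb}
\|\jp\xi\widehat f\|_{L^1}\le C\|f\|_{H^s},\qquad
\|v\|_{W^{1,\infty}}\le C\|\jp\xi\widehat v\|_{L^1}\le C\|v\|_{V^s}.
\end{equation}

The next two lemmas are versions of the classical estimates of Kato \cite{Ka} and Kato--Ponce \cite{KP}. The Fourier argument is also well known; compare \cite{FMRR}. For $r\ge s$ and $N\ge1$, let $A_N$ be the Fourier multiplier with symbol $p_N(\xi)=\min\{\jp\xi^r,N\}$. The truncation serves only to justify the energy estimate at top regularity.

\begin{lemma}\label{comm}
For $r\ge s$ there is a constant $C=C(r,s)$, independent of $N$, such that
\begin{align}
\|[A_N,v\cdot\nabla]f\|_{L^2}&\le C\big(\|v\|_{V^s}\|f\|_{H^r}+\|v\|_{V^r}\|f\|_{H^s}\big),\label{c1}\\
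\|v\cdot\nabla f\|_{H^s}&\le C\|v\|_{V^s}\|f\|_{H^{s+1}}.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
Let $\zeta=\xi-\eta$. By the mean value theorem,
\[
|p_N(\xi)-p_N(\eta)|\le|\jp\xi^r-\jp\eta^r|\le r|\zeta|(\jp\eta+|\zeta|)^{r-1}
\le C|\zeta|\jp\eta^{r-1}+C\mathbf 1_{|\zeta|>1}\jp\zeta^r,
\]
where the last step distinguishes $|\zeta|\le\jp\eta$ from $|\zeta|>\jp\eta$. The Fourier transform of the commutator is
\[
\frac1{2\pi}\int_{\R^2}\big(p_N(\xi)-p_N(\eta)\big)\,\widehat v(\xi-\eta)\cdot i\eta\,\widehat f(\eta)\ud\eta,
\]
so its modulus is at most
\[
C\big(|\xi||\widehat v|\big)*\big(\jp\xi^r|\widehat f|\big)+C\big(\mathbf 1_{|\xi|>1}\jp\xi^r|\widehat v|\big)*\big(|\xi||\widehat f|\big).
\]
Young's inequality and \eqref{emb} give \eqref{c1}. For \eqref{c2}, take $r=s$, add the bound $\|v\cdot\nabla A_Nf\|_{L^2}\le\|v\|_{L^\infty}\|f\|_{H^{s+1}}$, and let $N\to\infty$.
\end{proof}

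\begin{lemma}\label{trans}
Let $r\ge s$, let $v\in L^\infty(0,T;V^r)$ be divergence free, and let $f,g\in L^\infty(0,T;H^r)$. If $f\in C([0,T];L^2)$ and $f_t+v\cdot\nabla f=g$, then $t\mapsto\|f(t)\|_{H^r}$ is Lipschitz and, almost everywhere,
\begin{equation}\label{en}
\Big|\ddt\|f\|_{H^r}\Big|\le C\big(\|v\|_{V^s}\|f\|_{H^r}+\|v\|_{V^r}\|f\|_{H^s}\big)+\|g\|_{H^r}.
\end{equation}
\end{lemma}

\begin{proof}
The function $h=A_Nf$ is bounded in $H^1$, is Lipschitz in time with values in $L^2$, and solves
\[
h_t+v\cdot\nabla h=A_Ng-[A_N,v\cdot\nabla]f.
\]
Pair this with $h$ and use $\int(v\cdot\nabla h)h\ud x=0$ and \eqref{c1}. It follows that $\big|\|h(t_2)\|_{L^2}-\|h(t_1)\|_{L^2}\big|$ is at most the integral over $[t_1,t_2]$ of the right side of \eqref{en}. Now let $N\to\infty$.
\end{proof}

Finally, we recall the standard local theory (see Appendix \ref{app}).

\begin{proposition}\label{local}
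Let $0<\alpha\le\frac12$, $r\ge s$ and $\omega_0\in H^r$. Then \eqref{SQG} has a unique maximal solution $\omega\in C([0,T_\alpha);H^r)$. If $T_\alpha<\infty$, then $\|\omega(t)\|_{H^r}$ is unbounded on $[0,T_\alpha)$.
\end{proposition}

\section{Estimates on the Velocity Operator}\label{vel}

All the dependence on $\alpha$ is handled by the following proposition.

\begin{proposition}\label{K}
For $0\le\alpha\le\frac12$ we have, with an absolute constant,
\begin{equation}\label{K1}
\|K_\alpha f\|_{V^s}\le C\|f\|_{H^s\cap\dot H^{-1}}.
\end{equation}
Let $0\le\gamma\le\frac12$ and $1\le a\le2$ satisfy $(1-2\gamma)a<2$. Then for $\alpha,\beta\in[\gamma,\frac12]$ and $r\ge0$ we have, with $C=C(\gamma,a)$,
\begin{align}
\|K_\alpha f\|_{V^r}&\le C\|f\|_{H^r\cap L^a},\label{K2}\\
\|(K_\alpha-K_\beta)f\|_{V^r}&\le C|\alpha-\beta|\,\|f\|_{H^{r+1}\cap L^a}.\label{K3}
\end{align}
\end{proposition}

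\begin{proof}
The symbol of $K_\alpha$ is the unit vector $i\xi^\perp/|\xi|$ multiplied by $k_\alpha=|\xi|^{2\alpha-1}$, and $\partial_\alpha k_\alpha=2k_\alpha\log|\xi|$.

For $|\xi|>1$ we have $k_\alpha\le1$ and $|\partial_\alpha k_\alpha|\le2|\xi|$. This gives the high-frequency part of all three estimates.

For $|\xi|\le1$ we have $k_\alpha\le|\xi|^{-1}$, so \eqref{K1} follows from the Cauchy--Schwarz inequality. If $\alpha\ge\gamma$, then both $k_\alpha$ and $|\partial_\alpha k_\alpha|$ are bounded there by
\[
\mu(\xi)=|\xi|^{2\gamma-1}\big(1+2\big|\log|\xi|\big|\big),
\]
which lies in $L^a(|\xi|\le1)$ because $(1-2\gamma)a<2$. The H\"older and Hausdorff--Young inequalities give $\int_{|\xi|\le1}\mu|\widehat f|\ud\xi\le C\|\widehat f\|_{L^{a'}}\le C\|f\|_{L^a}$. This proves \eqref{K2} and \eqref{K3}.
\end{proof}

\begin{remark}
The $\dot H^{-1}$ norm cannot be dropped from \eqref{K1}. Since $|\xi|^{-1}$ is not square integrable near the origin, $K_0$ does not map $H^s$ into $L^\infty$.
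\end{remark}

\begin{remark}
Convolution with the unnormalized kernel $x^\perp/|x|^{2+2\alpha}$ differs from $K_\alpha$ by a factor that is smooth on $[0,\frac12]$. Such a factor does not affect Proposition \ref{K}, so our results hold for that normalization too.
\end{remark}

\begin{lemma}\label{growth}
Let $0\le\alpha\le\frac12$ and $1\le a\le2$ satisfy $(1-2\alpha)a<2$, and let $r\ge s$. If $\omega\in C([0,T];H^r\cap L^a)$ solves \eqref{SQG}, then, with $C=C(r,s,\alpha,a)$,
\begin{equation}\label{gr}
\Big|\ddt\|\omega\|_{H^r\cap L^a}\Big|\le C\|\omega\|_{H^s\cap L^a}\|\omega\|_{H^r\cap L^a}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{K2} with $\gamma=\alpha$ and by \eqref{emb}, the divergence-free field $u$ is bounded and Lipschitz. Its flow preserves measure, so $\|\omega\|_{L^a}$ is constant. For the $H^r$ norm, apply Lemma \ref{trans} and \eqref{K2}.
\end{proof}

\section{Proof of the Main Results}\label{proof}

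\subsection{Proof of Theorem \ref{main}}

Put $\varepsilon=|\alpha-\alpha_0|$ and $m(t)=\|\omega^{\alpha_0}(t)\|_{H^{s+1}\cap L^a}$. If $\alpha_0>0$, we take $C_*$ so large that $\delta\le\alpha_0/2$. In all cases, then, Proposition \ref{K} applies to $\alpha$ and $\alpha_0$ with $\gamma=\alpha_0/2$. Constants $C$ below depend only on $s$, $\alpha_0$ and $a$.

By \eqref{gr} we have $|m'|\le Cm^2$, so Gronwall's inequality gives $m(t)\le e^{CM}m(\tau)$ for all $t,\tau\in[0,T]$. Averaging in $\tau$ yields $m(t)\le Me^{CM}/T$, and hence
\begin{equation}\label{m2}
\int_0^Tm^2\ud t\le\frac{M^2e^{CM}}{T}.
\end{equation}

Fix $r\ge s+1$ with $\omega_0\in H^r$, and let $\omega^\alpha\in C([0,T_\alpha);H^r)$ be the maximal solution from Proposition \ref{local}. By \eqref{K2} with $\gamma=\alpha$ and $a=2$, its velocity is continuous in time with values in $V^s$, as is $u^{\alpha_0}$. On $I=[0,T]\cap[0,T_\alpha)$ the difference satisfies
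\begin{equation}\label{diff}
\ow_t+u^\alpha\cdot\nabla\ow=-\ou\cdot\nabla\omega^{\alpha_0},\qquad\ow(0)=0.
\end{equation}
Both velocities are divergence free, so this can also be written as
\begin{equation}\label{divform}
\ow(t)=-\nabla\cdot\int_0^t\big(u^\alpha\,\ow+\ou\,\omega^{\alpha_0}\big)\ud\tau,
\end{equation}
where the integrand is continuous with values in $L^2$. Therefore
\[
y(t):=\|\ow(t)\|_{H^s}+\|\ow(t)\|_{\dot H^{-1}}
\]
is finite and continuous on $I$.

We bound the $H^s$ norm by applying Lemma \ref{trans} (with $r=s$) and \eqref{c2} to \eqref{diff}. We bound the $\dot H^{-1}$ norm by the $L^2$ norm of the integral in \eqref{divform}, using \eqref{emb}. Adding the two bounds gives
\[
y(t)\le C\int_0^t\big(\|u^\alpha\|_{V^s}\,y+\|\ou\|_{V^s}\,m\big)\ud\tau.
\]
By Proposition \ref{K}, applied to $u^\alpha=K_\alpha\ow+K_\alpha\omega^{\alpha_0}$ and to \eqref{split},
\[
\|u^\alpha\|_{V^s}\le C(y+m),\qquad\|\ou\|_{V^s}\le C(y+\varepsilon m).
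\]
Thus
\[
y(t)\le C\int_0^t\big((m+y)\,y+\varepsilon m^2\big)\ud\tau,\qquad t\in I.
\]

Suppose that $y\le2/T$ on $[0,t]$. Then $\int_0^t(m+y)\ud\tau\le M+2$, so Gronwall's inequality and \eqref{m2} give
\begin{equation}\label{final}
y(t)\le C\varepsilon\,e^{C(M+2)}\,\frac{M^2e^{CM}}{T}\le\frac{\varepsilon\,e^{C_*(1+M)}}{T}=\frac{\varepsilon}{\delta T}\le\frac1T,
\end{equation}
provided $C_*=C_*(s,\alpha_0,a)$ is large enough. Since $y$ is continuous and $y(0)=0$, it never reaches $2/T$. Hence \eqref{final} holds throughout $I$.

In particular, $\|\omega^\alpha\|_{H^s}\le y+m$ is bounded on $I$. By \eqref{gr} with $a=2$ and Gronwall's inequality, $\|\omega^\alpha\|_{H^r}$ is bounded on $I$ as well. Proposition \ref{local} now gives $T_\alpha>T$. So $I=[0,T]$, and \eqref{final} is \eqref{rate}. \qed

\subsection{Proof of Corollary \ref{cor}}

We use the classical global regularity of the two-dimensional Euler equation (see \cite{BCD,MB}): for the given data and every $T>0$, it has a solution $\omega^0\in C([0,T];H^{s+1}\cap L^a)$. Theorem \ref{main} with $\alpha_0=0$ shows that $T_\alpha>T$ for all sufficiently small $\alpha>0$. \qed

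\appendix
\section{Local existence}\label{app}

We prove Proposition \ref{local} by the usual Fourier truncation method (as in \cite{BCD,FMRR}). Here $\alpha>0$ is fixed and constants may depend on it. We use \eqref{K2} with $\gamma=\alpha$ and $a=2$.

Suppose that $\omega_1,\omega_2$ are bounded by $R$ in $H^r$ and satisfy $\partial_t\omega_j+K_\alpha\omega_j\cdot\nabla\omega_j=e_j$. Then $w=\omega_1-\omega_2$ solves
\[
w_t+K_\alpha\omega_1\cdot\nabla w=-K_\alpha w\cdot\nabla\omega_2+e_1-e_2.
\]
Since $K_\alpha$ maps $L^2$ into $V^0\subset L^\infty+L^2$, and $\nabla\omega_2$ is bounded in $L^2\cap L^\infty$, we get
\begin{equation}\label{L2}
\ddt\|w\|_{L^2}\le CR\|w\|_{L^2}+\|e_1-e_2\|_{L^2}.
\end{equation}
Taking $e_1=e_2=0$ proves uniqueness.

For existence, let $P_n$ be the Fourier projection onto $\{|\xi|\le n\}$. The problem
\[
\partial_t\omega_n=-P_n(K_\alpha\omega_n\cdot\nabla\omega_n),\qquad\omega_n(0)=P_n\omega_0,
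\]
is an ordinary differential equation in $P_nL^2$ with a continuous quadratic right side. Pair it with $A_N^2\omega_n$, where $N\ge\jp n^r$. The projection drops out, and \eqref{c1} and \eqref{K2} give $\ddt\|\omega_n\|_{H^r}\le C\|\omega_n\|_{H^r}^2$. Hence, for any $R>2\|\omega_0\|_{H^r}$, all $\omega_n$ exist and are bounded by $R$ in $H^r$ on $[0,\tau]$, where $\tau=1/(CR)$.

The errors $e_n=(1-P_n)(K_\alpha\omega_n\cdot\nabla\omega_n)$ satisfy
\[
\|e_n\|_{L^2}\le Cn^{-1}\|K_\alpha\omega_n\|_{W^{1,\infty}}\|\omega_n\|_{H^2}\le CR^2/n.
\]
By \eqref{L2}, the sequence $\omega_n$ is Cauchy in $C([0,\tau];L^2)$, and by interpolation in $C([0,\tau];H^2)$. Its limit $\omega$ solves \eqref{SQG} and is bounded, hence weakly continuous, in $H^r$. By Lemma \ref{trans} the norm $\|\omega(t)\|_{H^r}$ is continuous, so $\omega\in C([0,\tau];H^r)$. Finally, $\tau$ depends on the data only through $R$, so a solution that stays bounded in $H^r$ on a finite interval can be continued beyond it. \qed

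\end{document}
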